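# Blowout on a whole interval of a non-normal parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parameter of a system with an invariant subspace is non-normal if it alters the dynamics inside the subspace. Ashwin, Covas and Tavakol showed that such a parameter can blur the loss of transverse stability over a set of positive measure. Their proof treats one special family, whose blowout set is nowhere dense.

We show that the blowout set can be the entire parameter interval, and that this can survive perturbation. We construct a $C^2$-open set of one-parameter families of vector fields with a finite symmetry group. For almost every parameter value, the transverse Lyapunov exponent exists and is the same for almost all initial conditions in a fixed open subset of the subspace. It is close to $+1$ or to $-1$, and each case has positive measure in every parameter interval. In the stable case almost all nearby trajectories converge to the subspace, and in the unstable case they spend almost all their time far from it. There are no periodic windows, and the families can be chosen polynomial.

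## 1 Introduction

An attractor inside an invariant subspace $N$ loses stability when its transverse Lyapunov exponent $\lambda_T$ becomes positive. This is the blowout bifurcation [18, 3]. If the parameter $\nu$ leaves the dynamics in $N$ unchanged, one expects it to happen at isolated values of $\nu$. If $\nu$ is *non-normal*, the attractor in $N$ changes with $\nu$, and $\lambda_T(\nu)$ may be discontinuous.

To describe this, Ashwin, Covas and Tavakol [4] introduced the *blowout set*
$$
I^0=\overline{I^+}\cap\overline{I^-},\qquad I^\pm=\{\nu:\ \pm\lambda_T(\nu)\ge 0\}. \tag{1}
$$
They gave a planar family, driven by the logistic map, for which $I^0$ has positive Lebesgue measure. The proof combines the abundance of chaotic parameters [13] with the density of periodic windows [8].

The windows also limit how much blurring there can be. Inside a window $\lambda_T$ is continuous. So if windows are dense, the sets $\{\lambda_T>0\}$ and $\{\lambda_T<0\}$ cannot both be dense in any interval. The known discontinuities of natural measures in the quadratic family [10, 20, 6] are likewise confined to a nowhere dense set of parameters.

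There are indications of stronger effects elsewhere. Lai and Winslow [16] found numerical evidence of riddled parameter sets in coupled map lattices. Talebi [19] proved statistical instability for every map in the Anosov–Katok class, which consists of limits of conjugates of rotations and is not an open set of maps. We know of no earlier family, persistent under perturbation, in which transverse stability and instability have both been proved dense.

In this paper we establish the following.

1. The blowout set can be the whole parameter interval. The stable and unstable parameters can even be *intermingled*: each set has positive measure in every subinterval, and together they have full measure.
2. This holds for an open set of families of symmetric vector fields, with $|\lambda_T|$ bounded away from zero.
3. The sign of $\lambda_T$ decides the nonlinear behaviour of almost every trajectory in an open region that does not depend on $\nu$.

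The idea is to turn intermingled basins in phase space into intermingled sets of parameters. Intermingled basins were found in [1, 14], and their persistence was studied in [14, 12]. On their own they do not produce a blowout, because both attractors are present at every parameter value. We therefore force almost all trajectories to follow one and the same orbit, a one-dimensional unstable manifold, for longer and longer times. This is the *phase resetting* seen in cycling chaos [2, 5]. The parameter moves this orbit across the two basins.

The resetting is repeated by an attracting heteroclinic cycle of the type in [17, 9]. Time averages near such cycles usually diverge [7]. To make $\lambda_T$ exist, we use a symmetry to produce a second time scale, which tends to infinity but is negligible compared with the first.

Section 2 introduces the model and Section 3 states the results. Section 4 studies the unstable manifold as a function of $\nu$, and Section 5 establishes the two time scales. Section 6 combines these to prove the main theorem. Section 7 discusses its scope.

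## 2 A model vector field with a non-normal parameter

### 2.1 Phase space and symmetry

A point $x=(z,\tau,\zeta,q,y)\in\mathbf R^{17}$ consists of

- a *clock* of three cells $z_i=(z_i^+,z_i^-)\in\mathbf R^2$, with $i\in\{-1,0,1\}$ taken modulo 3;
- two *timers* $\tau_1,\tau_2\in\mathbf R$;
- a *register* $\zeta=(\zeta_0,\zeta_1,\zeta_2)\in\mathbf C^3$, $q=(q_+,q_-)\in\mathbf R^2$;
- a transverse variable $y\in\mathbf R$.

Let $\Gamma$ be the finite group generated by the shift $i\mapsto i+1$, the simultaneous exchange $\sigma:z_i^+\leftrightarrow z_i^-$ in all three cells, and the separate sign changes of the eleven coordinates $z_i^\pm,\tau_j,q_\pm,y$. Put $N=\{y=0\}$ and
$$
\rho_i=|z_i|,\quad v_i=\log|z_i^+/z_i^-|,\quad \ell=\log|q_+/q_-|,\quad \beta=q_+^2-q_-^2=|q|^2\tanh\ell .
$$
We work on the compact convex set
$$
M=\{\rho_i\le2,\ |\tau_j|\le 2,\ |\zeta|\le6,\ |q|\le 5/4,\ |y|\le2\}.
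$$
Let $\mathcal F$ be the space of $C^2$ maps $F:[0,1]\times M\to\mathbf R^{17}$ such that each $F_\nu=F(\nu,\cdot)$ is $\Gamma$-equivariant, with the $C^2$ norm.

### 2.2 The model

Fix a smooth even function $\chi:\mathbf R\to[0,1]$ equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Let $\psi(r)=1-\chi(2r)$. The constants below are chosen in Section 2.3.

**The clock.** Put
$$
D_i=\chi(\rho_i)\psi(\rho_{i-1})\psi(\rho_{i+1})\frac{(z_i^+)^2-(z_i^-)^2}{\rho_i^2},\qquad h_i=K(D_{i-1}+6D_{i+1}).
$$
The fraction equals $\tanh v_i$, and at any point at most one $D_i$ is non-zero. The clock equations are
$$
\dot z_i^\pm=z_i^\pm\Big[1-\rho_i^2-(K+2)\chi(\rho_{i+1})-h_i^2\pm\frac{h_i}{2}\mp KD_i\frac{(z_i^\mp)^2}{\rho_i^2}\Big]. \tag{2}
$$
The cells take turns to be active. The active cell removes its own asymmetry $v_i$ and passes multiples of it to the other two.

**The timers.** With $s=\chi(D_{-1}+D_0+D_1)$, $\gamma_1=1$ and $\gamma_2=1+\gamma$, set
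$$
\dot\tau_j=\kappa\tau_j\big[(1-s)(1-\tau_j^2)-s\gamma_j\big]. \tag{3}
$$
The timers decay while the active cell is asymmetric. Afterwards they recover, first $\tau_1$ and then $\tau_2$.

**The register.** Set
$$
\dot\zeta=\big(1-\chi(|\zeta|/12)\big)Z-\chi(|\zeta|/12)\,\zeta,\qquad \dot q_\pm=q_\pm\big(1-|q|^2\pm g\,q_\mp^2\big). \tag{4}
$$
Here $(Z,g)$ is the sum of the following three modes, with respective weights $\psi(\tau_1)$, $\chi(\tau_1)\psi(\tau_2)$ and $H=\chi(\tau_1)\chi(\tau_2)$.

- *Reset:* $Z=\zeta_*(\nu)-\zeta$ and $g=-\beta$, where $\zeta_*(\nu)=(-1,e^{2\pi \mathrm i\nu},e^{2\pi \mathrm i\nu})$.
- *Read:* $g=w_1\operatorname{Re}\zeta_1+\tfrac12w_2\beta$ and
$$
Z_0=\zeta_0(2\pi \mathrm i+1-|\zeta_0|^2),\quad Z_1=Aw_2(\zeta_2-\zeta_1),\quad Z_2=Aw_1\Big(\chi(|\zeta_1|)\frac{\zeta_1^m}{|\zeta_1|^m}-\zeta_2\Big).
$$
- *Hold:* $Z=-\zeta$ and $g=\beta(1-4\beta^2)$.

The functions $w_1,w_2\ge0$ are fixed smooth functions of $\zeta_0$. For $|\zeta_0|\ge1/2$ they depend only on $\varphi=\arg\zeta_0/2\pi$, have integral one in $\varphi$, and are supported in $0<\varphi<1/4$ and $1/4<\varphi<1/2$ respectively.

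In the read mode, $\zeta_1$ and $\zeta_2$ pass a phase back and forth and multiply it by $m$, as in Kuznetsov's oscillator [15]. This phase drives $\ell$ as in Kan's example [14].

**The transverse variable.** Finally,
$$
\dot y=y\big[2H\beta-2(1-H)-y^2\big]. \tag{5}
$$

Equations (2)–(5) define a smooth family $F^0\in\mathcal F$. The parameter appears only in $\zeta_*(\nu)$.

### 2.3 Constants and perturbations

We choose the constants in the following order.

1. An even integer $m$, a tolerance $\varepsilon$ and the gain $A$ are fixed in Section 4, independently of the later constants.
2. Let $\Lambda-1$ be a Lipschitz constant on $M$ for (4) in the read mode. Put $\gamma=1/(10\Lambda)$.
3. Take $\kappa\ge3\Lambda$ so large that $|\dot\beta|\le\kappa/20$ on $M$, and that the solution of $\dot\tau=\kappa\tau(1-\tau^2)$ starting at $1/4$ exceeds $1-\varepsilon$ at time $1/2$.
4. Regard $s\in[0,1]$ as a parameter. Let $C_1-25$ bound the absolute values of the divergences of the systems (3)–(4) and (3)–(5). Take $K>5C_1$ and put $\eta=1/(100K)$.
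5. Take $T_*$ large, and then $\delta>0$ small.

Unless stated otherwise, positive constants $c,C$, and those implied by $O(\cdot)$, depend only on the choices in 1–4. Define
$$
\mathcal U=\{F\in\mathcal F:\|F-F^0\|_{C^2}<\delta\},
$$
$$
U=\{x\in\operatorname{int}M:\ \rho_i>1/2,\ |v_i|<\eta\text{ and }\rho_{i\pm1}<e^{-T_*}\text{ for some }i\}.
$$

From now on $F\in\mathcal U$. The perturbation may couple all the variables, so there is no skew product structure.

By symmetry, each of the eleven sign-changing coordinates $x_j$ satisfies $\dot x_j=x_jG_{x_j}(\nu,x)$. The function $G_{x_j}$ is within $O(\delta)$ of its model value in $C^1$. We may assume these coordinates are non-negative. Direct calculation gives
$$
\frac{d}{dt}\log\rho_i=1-\rho_i^2-(K+2)\chi(\rho_{i+1})+\frac{h_i}2\tanh v_i-h_i^2+O(\delta), \tag{6}
$$
$$
\dot v_i=K(-D_i+D_{i-1}+6D_{i+1})+O(\delta\alpha),\qquad \alpha=\sum_j\rho_j|\tanh v_j|, \tag{7}
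$$
$$
\frac{d}{dt}\log|q|=1-|q|^2+O(\delta),\qquad \dot\ell=g|q|^2+O(\delta). \tag{8}
$$

The factor $\alpha$ in (7) is essential. It is there because $G_{z_i^-}(x)=G_{z_i^+}(\sigma x)$ and $|z_j^+-z_j^-|\le\rho_j|\tanh v_j|$.

The two terms of (6) containing $h_i$ add up to at most $1/16$. From (3)–(6) and (8), the field points strictly inwards on every face of $M$. Thus $M$ is forward invariant.

We shall use two invariant subspaces,
$$
V=\{z_{-1}=z_1=0,\ y=0\},\qquad V'=V\cap\{\tau_2=0\}.
$$
The model has the following equilibria in $V$, all with $\rho_0=|q|=1$ and $v_0=0$:

- two hyperbolic sinks of the flow in $V$, at $\tau_1=\tau_2=1$, $\zeta=0$, $\beta=\pm1/2$;
- a hyperbolic saddle of the flow in $V'$, at $\tau_1=0$, $\zeta=\zeta_*(\nu)$, $\ell=0$, whose only unstable direction in $V'$ is $\tau_1$.

We write $E^\pm_\nu$ and $R_\nu$ for their continuations. By (5), the transverse eigenvalue at $E^\pm_\nu$ is
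$$
\lambda^\pm(\nu)=G_y(\nu,E_\nu^\pm)=\pm1+O(\delta).
$$

## 3 The blowout set

The transverse Lyapunov exponent of a trajectory $x(t)$ in $N$ is
$$
\lim_{T\to\infty}\frac1T\int_0^T G_y(\nu,x(t))\,dt. \tag{9}
$$
If this limit exists and has the same value for almost every initial point in $U\cap N$, we call that value $\lambda_T(\nu)$. For subsets of $N$, "almost every" refers to Lebesgue measure on $N$.

**Theorem 1.** *For every family $F$ in the non-empty open set $\mathcal U$, there are disjoint Borel sets $J^+,J^-\subset[0,1]$ with the following properties.*

*(a) Each of $J^+$ and $J^-$ has positive Lebesgue measure in every subinterval of $[0,1]$. The complement of their union has Hausdorff dimension less than one.*

*(b) If $\nu\in J^\pm$, then for almost every initial point in $U\cap N$,*
$$
\lim_{T\to\infty}\frac1T\int_0^T\Phi(x(t))\,dt=\Phi(E_\nu^\pm)
$$
*for all continuous $\Gamma$-invariant functions $\Phi$. In particular $\lambda_T(\nu)=\lambda^\pm(\nu)$, which is within $1/10$ of $\pm1$.*

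*(c) If $\nu\in J^-$, almost every trajectory starting in $U$ converges to $N$, with $t^{-1}\log|y(t)|\to\lambda^-(\nu)$.*

*(d) If $\nu\in J^+$, almost every trajectory starting in $U$ has $|y(t)|\ge1/2$ on a set of times of density one, although $\liminf_{t\to\infty}|y(t)|=0$.*

*Consequently the blowout set is $I^0=[0,1]$.*

Part (b) says that the flow on the orbit space $(M\cap N)/\Gamma$ has the Dirac mass at $E_\nu^\pm$ as a natural measure.

The two measures do not coexist at these parameters. Both equilibria lie in $U$, and the flow pulls null sets back to null sets, so (b) holds for almost every point of $M\cap N$ whose trajectory ever enters $U$. The basin of the other Dirac mass therefore has measure zero in all of $M\cap N$.

Theorem 1 is proved in Sections 4–6. We first give two consequences.

**Corollary 1.** *There is a family of vector fields, polynomial in $(\nu,x)$, for which Theorem 1 holds. Its time-one maps form a real-analytic family $f_\nu:M\to M$ with blowout set $[0,1]$.*

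**Proof:** Approximate $F^0$ in $C^2$ by a polynomial and average over $\Gamma$. This gives a polynomial element of $\mathcal U$. A flow and its time-one map have the same transverse exponents. QED

Next, the exceptional parameters cannot be removed. The argument is the usual Baire category one; compare [19].

**Corollary 2.** *For each $F\in\mathcal U$ there is a residual set of $\nu$ for which the limit (9) fails to exist on a positive measure subset of $U\cap N$.*

**Proof:** Let $\bar\lambda_n(\nu)$ be the mean over $U\cap N$ of the time-$n$ average in (9). It is continuous in $\nu$, and by dominated convergence it tends to $\lambda^\pm(\nu)$ on $J^\pm$. Hence, for each $j$ and each sign, the set
$$
\{\nu:\ \pm\bar\lambda_n(\nu)>1/2\text{ for some }n\ge j\}
$$
is open and dense. On the intersection of these sets $\bar\lambda_n$ diverges, so (9) cannot converge almost everywhere. QED

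## 4 Intermingled sets of parameters

Let $\bar x_\nu(t)$ be the branch $\tau_1>0$ of the unstable manifold of $R_\nu$ in $V'$, parametrised so that $\tau_1=1/8$ at $t=0$. We call it the *separatrix*, and define
$$
J^\pm=\{\nu:\ \ell(\bar x_\nu(t))\to\pm\infty\text{ as }t\to\infty\}.
$$

**Lemma 1.** *These sets satisfy Theorem 1(a).*

**Proof:** In this proof $C$ and $O(\cdot)$ involve only absolute constants.

*The return map.* In $V'$ consider the section $\varphi=0$, with coordinates $\theta=\arg\zeta_1/2\pi$, $\ell\in\mathbf R$ and
$$
u=(|\zeta_1|-1,\ \zeta_2-\zeta_1,\ |\zeta_0|-1,\ |q|-1,\ \tau_1-1,\ \rho_0-1,\ v_0).
$$
We restrict to $|u|\le1/100$ in the maximum norm. The model is then in the read mode and returns to the section after time one.

While $w_1$ acts, $\zeta_1$ is constant and the distance from $\zeta_2$ to $e^{2\pi \mathrm im\theta}$ shrinks by the factor $e^{-A}$. While $w_2$ acts, $\zeta_2$ is constant and the distance from $\zeta_1$ to $\zeta_2$ shrinks by the same factor. So as $A\to\infty$ the return map tends in $C^1$, uniformly in $\kappa,K\ge1$, to a map with these properties:

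- $\theta$ is sent to $m\theta$.
- The first two components of $u$ are sent to zero. The others are contracted towards zero, with Lipschitz constant at most $1/2$.
- The new value of $\ell$ has partial derivatives bounded by $C$. At $u=0$ it equals $\Psi(\ell+\cos2\pi\theta)$, where $\Psi$ is the time-$\frac12$ map of $\dot\ell=\tanh\ell$.

Given a large $m$ and $\varepsilon\le1/m$, we choose $A$ large, and later $\delta$ small, so that the return map of $F$ is within $\varepsilon$ of this limit in $C^1$, jointly in $(\theta,\ell,u,\nu)$. The estimate is uniform in $\ell$. Indeed, in the coordinates $(\log|q|,\ell)$ the model has bounded first and second derivatives, and the perturbation is $O(\delta)$ in $C^1$.

Let $(\theta_n,\ell_n,u_n)$, $n\ge0$, be the successive crossings of the separatrix. In the model, the register leaves its reset value when $\tau_1$ passes $1/4$. It then moves from $\varphi=1/2$ to $\varphi=1$ with $w_1=w_2=0$, which takes time at least $1/2$. Hence $\theta_0=\nu$, $\ell_0=0$, and $u_0$ is independent of $\nu$ with $|u_0|\le\varepsilon$.

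Compact pieces of the unstable manifold of a hyperbolic equilibrium are $C^1$ in the parameter and vary continuously in this topology with the family [11]. So for $F$ the first crossing is within $\varepsilon$ of the model crossing, in $C^1$ as a function of $\nu$. Lifting $\theta_n$ to $\mathbf R$, we obtain $|u_n|\le2\varepsilon$ for all $n$, and
$$
|\theta_{n+1}-m\theta_n|\le\varepsilon,\qquad \ell_{n+1}=\Psi(\ell_n+\cos2\pi\theta_n)+O(\varepsilon). \tag{10}
$$

Let primes denote derivatives in $\nu$, and put $m_\pm=m\pm3\varepsilon$. The inequality $1+|\ell_n'|+|u_n'|\le2\theta_n'$ holds for $n=0$. Whenever it holds, we get
$$
m_-\theta_n'\le\theta_{n+1}'\le m_+\theta_n',\qquad 1+|\ell_{n+1}'|+|u_{n+1}'|\le\frac Cm\theta_{n+1}'. \tag{11}
$$
For large $m$, induction gives (11) for all $n$.

*Cylinders.* The limit $\Theta=\lim m^{-n}\theta_n$ is continuous in $\nu$, and $|\theta_n-m^n\Theta|\le\varepsilon$. By (11), $\Theta$ is strictly increasing.

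A *cylinder of order* $n\ge1$ is the preimage under $\Theta$ of an interval $[jm^{-n},(j+1)m^{-n}]\subset\Theta([0,1])$, with $j$ an integer. The cylinders cover $(0,1)$, and every interval contains one. Across a cylinder $Q$ of order $n$, the function $\theta_n$ increases by an amount between $1/2$ and $2$. By (11),
$$
\tfrac14m_+^{-n}\le|Q|\le4m_-^{-n}, \tag{12}
$$
and $\ell_n$ varies by $O(1/m)$ on $Q$.

Write $\ell(Q)$ for the value of $\ell_n$ at the left endpoint of $Q$. By (10), the subcylinders $Q_0,\dots,Q_{m-1}$ of the next order satisfy
$$
\ell(Q_i)=\Psi\big(\ell(Q)+\cos(2\pi i/m)\big)+O(1/m). \tag{13}
$$
In particular $|\ell(Q_i)-\ell(Q)|\le2$.

*Drift.* The function $|\Psi(\ell)|-|\ell|$ takes values in $[0,1/2]$, increases with $|\ell|$, and is positive for $\ell\neq0$. For every $\ell$, the mean of $|\ell+\cos2\pi\theta|$ over $\theta$ is at least $|\ell|$. Also $|\ell+\cos2\pi\theta|\ge1/2$ on a set of $\theta$ of measure at least $1/3$.

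It follows from (13) that, for all large $m$, the mean over $i$ of $|\ell(Q_i)|-|\ell(Q)|$ is at least some absolute constant $c_0\in(0,1)$. Put $c_1=c_0/8$ and $p=1-c_0^2/16$. The inequality $e^{-r}\le1-r+r^2$ for $|r|\le1$ gives
$$
\sum_{i=0}^{m-1}e^{-c_1|\ell(Q_i)|}\le pm\,e^{-c_1|\ell(Q)|}.
$$
Thus, for any $B>0$, the number of subcylinders $Q'$ lying $j$ orders below $Q$ and satisfying $|\ell(Q')|\le B$ is at most
$$
e^{c_1B-c_1|\ell(Q)|}(pm)^j. \tag{14}
$$
We now fix $m$, and then fix $\varepsilon$ so small that
$$
pm<m_-,\qquad m_+/m_-<e^{c_1/4}. \tag{15}
$$

*The exceptional set.* Choose $d\in(0,1)$ with $pm<m_-^d$. By (12) and (14), the sum of $|Q'|^d$ over all subcylinders $Q'$ of $Q$ with $|\ell(Q')|\le B$ is finite. So the points lying in infinitely many of them form a set of Hausdorff dimension at most $d$.

Taking the union over all $Q$ and all integers $B$, we see that $|\ell_n|\to\infty$ outside a set of dimension at most $d$. Since $\ell$ changes by a bounded amount between crossings, every such parameter belongs to $J^+\cup J^-$.

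*Positive measure.* Start with any cylinder $Q$, and pass $j$ times to the subcylinder with $i=0$. By (13), the result $Q^{(j)}$ has $\ell(Q^{(j)})\ge\ell(Q)+j/4$.

By (12), (14) and (15), the subcylinders of $Q^{(j)}$ with $|\ell|\le2$ have total length at most $C_Qe^{-c_1j/4}m_-^{-j}$. On the other hand $|Q^{(j)}|\ge c_Qm_+^{-j}$. Here $c_Q$ and $C_Q$ do not depend on $j$.

By (15), for large $j$ a positive measure subset of $Q^{(j)}$ avoids all those subcylinders. On this subset $\ell_n$ stays positive from then on, so almost all its points lie in $J^+$. Using $i=m/2$ instead of $i=0$ gives the same conclusion for $J^-$. QED

## 5 Two time scales

In this section $\nu$ is arbitrary. We consider a trajectory starting in $U$ with all $z_i^\pm>0$.

### 5.1 Stages of the clock

We say that *stage $k$ begins at time $t_k$* if, after a cyclic relabelling of the cells,
$$
\rho_{-1}\ge\tfrac12,\quad |v_{-1}|\le\eta,\quad \rho_0=\tfrac18,\quad T_k:=-\log\rho_1\ge T_* \qquad\text{at } t=t_k.
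$$
We keep these labels throughout the stage. Thus cell $0$ becomes active, cell $-1$ decays and cell $1$ waits.

There is a first stage. To see this, label the initially active cell $-1$. While $\rho_0\le1/8$, equations (6) and (7) preserve $\rho_{-1}\ge1/2$ and $|v_{-1}|\le\eta$. They also make $\rho_1$ decrease and make $\log\rho_0$ grow at rate at least $1/2$.

**Lemma 2.** *If stage $k$ begins at $t_k$, then stage $k+1$ begins at the first later time $t_{k+1}$ at which $\rho_1=1/8$, and this time is finite. There are a constant $C_0$ and a time $t_k^*=t_k+C_0+L_k$, with $L_k\ge0$, such that:*

*(i) $t_{k+1}-t_k^*\ge T_k/3$ and $T_{k+1}\ge10T_k$.*

*(ii) On $[t_k+C_0,t_{k+1}]$ we have $\rho_0\ge1/2$, $\rho_{\pm1}\le1/8$, $D_0=\tanh v_0$ and $D_{\pm1}=0$.*

*(iii) $c|v_0(t_k)|-C\le L_k\le C(1+|v_0(t_k)|)$, and $|v_0|\le1$ on $[t_k^*,t_{k+1}]$.*

*(iv) $s=1$ on $[t_k+C_0,t_k^*)$, and $s=0$ on $[t_k^*+C,t_{k+1}]$.*

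*(v) During the stage, $\rho_{-1}\le Ce^{-K(t-t_k)}$ and $\rho_1\le e^{-T_k+2(t-t_k)}$. Moreover $\int_{t_k}^{t_{k+1}}(\rho_{-1}+\rho_1)\,dt\le C$.*

**Proof:** Every $\log\rho_i$ grows at rate at most $2$. This gives the bound on $\rho_1$, and shows that the stage is as long as we please if $T_*$ is large. Throughout the stage $D_1=\chi(\rho_1)=0$.

While $\rho_0\le1/4$ we have $D_0=0$, so $|v_{-1}|$ grows at rate at most $O(\delta)$. As long as $|v_{-1}|\le2\eta$ we have $|h_0|\le1/50$, and $\log\rho_0$ grows at rate at least $1/2$. Hence $\rho_0$ reaches $1/4$ within time $2$.

From then on $D_{-1}=h_0=0$, and $\frac{d}{dt}\log\rho_0=1-\rho_0^2+O(\delta)$. So $\rho_0$ passes $1/2$ in bounded time, after which $\log\rho_{-1}$ decreases at rate at least $K$. This proves (ii) for a suitable $C_0$, and the bound on $\rho_{-1}$.

After time $t_k+C_0$ we have $\dot v_0=-K\tanh v_0+O(\delta)$. Let $t_k^*$ be the first time from then on at which $|v_0|\le1$. On $[t_k+C_0,t_k^*)$ we have $s=1$ and $|h_1|\ge3K/4$. By (6), $\log\rho_1$ decreases there at rate at least one.

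The stage therefore cannot end before $t_k^*$, and $\rho_1(t_k^*)\le e^{-T_k+2C_0}$. This gives (iii), and also
$$
t_{k+1}-t_k^*\ge(T_k-2C_0-3)/2\ge T_k/3.
$$

A bounded time after $t_k^*$ we have $|v_0|\le\eta$, and this persists. Then $s=0$, and $\log\rho_1$ grows at rate at least $1/2$. This proves (iv), the finiteness of $t_{k+1}$ and the integral bound. Finally $T_{k+1}=-\log\rho_{-1}(t_{k+1})\ge KT_k/3\ge10T_k$. QED

### 5.2 Growth of the asymmetry

By Lemma 2, $t_k\ge c\,10^k$ for $k\geq1$. We now show that $L_k$ provides a shorter time scale that still diverges.

**Lemma 3.** *For almost every initial point in $U$, and for almost every initial point in $U\cap N$, we have $L_k\to\infty$ and $\sup_k4^{-k}L_k<\infty$.*

**Proof:** Put $n(t)=\sum_i|v_i(t)|$ and $n_k=n(t_k)$. Write
$$
(e_k,a_k,b_k)=(v_{-1},v_0,v_1)(t_k).
$$
In the labels of stage $k$, we then have $(e_{k+1},a_{k+1},b_{k+1})=(v_0,v_1,v_{-1})(t_{k+1})$. By Lemma 2(iii), it suffices to prove the assertions for $|a_k|$. Differential inequalities for absolute values are understood almost everywhere.

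*An almost linear recursion.* Let $\bar n$ be the maximum of $n(t)$ over the stage. After $t_k+C_0$, equation (7) gives
$$
\frac{d}{dt}|v_0|\le-\frac K2|\tanh v_0|+C\delta(\rho_{-1}+\rho_1)\bar n .
$$
Integrating and using Lemma 2(v), we obtain $\int\alpha\,dt\le C\bar n$ over the whole stage.

The term $D_{-1}$ is non-zero only on the initial interval where $\rho_0<1/4$. There $\frac d{dt}|v_{-1}|=-K|D_{-1}|+O(\delta\alpha)$, and so
$$
K\int|D_{-1}|\,dt\le|e_k|+C\delta\bar n .
$$

Put $X=v_1+v_0$ and $Y=v_{-1}+6v_0$. Throughout the stage, (7) gives
$$
\dot X=7KD_{-1}+O(\delta\alpha),\qquad \dot Y=5KD_{-1}+O(\delta\alpha),\qquad \frac d{dt}|v_0|\le K|D_{-1}|+C\delta\alpha. \tag{16}
$$
It follows that $\bar n\le Cn_k+C\delta\bar n$, and hence $\bar n\le Cn_k$. Comparing $X$ and $Y$ at the two ends of the stage, we get
$$
|a_{k+1}-a_k-b_k|,\ \ |b_{k+1}-6a_k|\ \le\ 7(|e_k|+|e_{k+1}|)+C\delta n_k. \tag{17}
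$$

*The residual asymmetry.* For $t\in[t_k^*,t_{k+1}]$ put
$$
r(t)=n_ke^{-K(t-t_k^*)},\qquad S(t)=\max_{[t,t_{k+1}]}(|X|+|Y|).
$$
On this interval $D_{-1}=0$ and $|v_0|\le1$. Therefore
$$
\alpha\le C(|v_0|+r+\rho_1|X|),\qquad \frac d{dt}|v_0|\le-\frac{3K}4|v_0|+C\delta\alpha. \tag{18}
$$
Integrating both inequalities from $t$ to $t_{k+1}$, and absorbing the terms multiplied by $\delta$, gives
$$
\int_t^{t_{k+1}}\alpha\le C\big(|v_0(t)|+r(t)+S(t)\big).
$$
By (16), $S(t)\le Cn_{k+1}+C\delta\int_t^{t_{k+1}}\alpha$. For small $\delta$ it follows that $S(t)\le Cn_{k+1}+|v_0(t)|+r(t)$.

Substituting this in (18) gives $\frac d{dt}|v_0|\le-\frac K2|v_0|+C\delta(r+n_{k+1})$. Consequently
$$
|v_0(t)|\le Cn_ke^{-K(t-t_k^*)/2}+C\delta n_{k+1},\qquad n(t)\le Cn_ke^{-K(t-t_k^*)/2}+Cn_{k+1}. \tag{19}
$$

*An expanding cone.* The linear map $(a,b)\mapsto(a+b,6a)$ has eigenvalues $3$ and $-2$. Accordingly, put
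$$
f_k^+=3a_k+b_k,\qquad f_k^-=b_k-2a_k,\qquad P_k=\max(|f_k^+|,|f_k^-|).
$$
Suppose that for some $k$
$$
P_k>0,\qquad |e_k|\le10^{-4}P_k. \tag{20}
$$
Then $n_k\le2P_k$. By (19) and Lemma 2(i),
$$
|e_{k+1}|\le C(e^{-KT_*/6}+\delta)P_k\le10^{-4}P_k.
$$
Hence (17) gives
$$
|f_{k+1}^+-3f_k^+|,\ \ |f_{k+1}^-+2f_k^-|\ \le\ P_k/100 .
$$
So $1.99P_k\le P_{k+1}\le3.01P_k$, and (20) holds at all later stages.

The same estimates show that the ratio $|f_k^+|/|f_k^-|$ grows by a factor of at least $1.4$ whenever it lies in $[1/2,2]$. Once it is at least $2$, it remains so. It therefore lies outside $(1/2,2)$ for all large $k$. For such $k$,
$$
P_k/10\le|a_k|=|f_k^+-f_k^-|/5\le P_k.
$$
This proves the assertions for every trajectory that ever satisfies (20).

*The other trajectories form a null set.* If (20) never holds, then $n_k\le C|e_k|\le C\eta$ for all $k$. In particular $t_k^*-t_k$ is bounded.

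Apply the first inequality of (19) at $t_{k+1}$, and use $n_{k+1}\le C|e_{k+1}|$. For small $\delta$ this yields $n_{k+1}\le Cn_ke^{-K(t_{k+1}-t_k)/2}$. The second inequality then gives $n(t)\le C^{k+1}e^{-K(t-t_0)/2}$ during stage $k$. Since $k=O(\log t)$, we conclude that
$$
n(t)\le e^{-2Kt/5} \tag{21}
$$
for all large $t$.

Let $\Omega_j$ be the set of initial points that satisfy (21) for all $t\ge j$ and have all $\rho_i\ge e^{-j}$. Measure volume in the coordinates $(\log\rho_i,v_i,\tau,\zeta,q,y)$. On the time-$t$ image of $\Omega_j$, each $|\log\rho_i|$ is at most $j+Ct$, and each of the three $|v_i|$ is at most $e^{-2Kt/5}$. So this image has volume at most
$$
C(j+t)^3e^{-6Kt/5}.
$$

Now consider the divergence in these coordinates.

- The $v_i$ contribute at least $-K-O(\delta)$, because at most one of the cut-off factors in the $D_i$ is non-zero.
- The $\log\rho_i$ contribute at least $-24-O(n(t))-O(\delta)$.
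- The remaining variables contribute at least $25-C_1-O(\delta)$.

Along trajectories from $\Omega_j$, the divergence is thus at least $-K-C_1$ for all large $t$, uniformly on $\Omega_j$. By Liouville's formula, the image has volume at least $c_je^{-(K+C_1)t}\operatorname{vol}(\Omega_j)$, with $c_j>0$. Since $K>5C_1$, this forces $\operatorname{vol}(\Omega_j)=0$.

The same argument without the coordinate $y$ applies in $N$. QED

## 6 Transverse stability and instability

Call a trajectory *typical* if it starts in $U$, has all $z_i^\pm,\tau_j,q_\pm$ positive, and satisfies the conclusion of Lemma 3. We allow $y=0$. In this section, bounds written $O(4^k)$ and the meaning of "large $k$" may depend on the trajectory and on $\nu$.

We use the following elementary fact, which follows by integration.

**(∗)** Suppose a non-negative Lipschitz function of time decreases at a rate bounded away from zero whenever it is positive and $t$ lies outside a set $\mathcal B$. Then the time in $[0,T]$ during which it is positive is at most a constant times $1+|\mathcal B\cap[0,T]|$.

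### 6.1 Following the separatrix

Fix small balls $W^\pm\subset V$ about the two model sinks, taken in Euclidean norms for which the model flow contracts. We choose them so that $H=1$, $s=0$ and $|2\beta\mp1|<1/20$ on $W^\pm$.

**Lemma 4.** *Let $\nu\in J^\pm$ and let $x(t)$ be typical. Then $\liminf_{t\to\infty}|y(t)|=0$. For all large $k$, the coordinates $(z_0,\tau,\zeta,q)$ lie in $W^\pm$ throughout an interval $[t_k+O(4^k),\,t_{k+1}]$.*

**Proof:** *The start of a stage.* By (8), eventually $|q|=1+O(\delta)$. By Lemmas 2 and 3, the times before $t_{k+1}$ at which $s\ne0$ have total length $O(4^k)$. They all precede $t_k+O(4^k)$.

When $s=0$ and $\tau_j\le0.9$, the function $\log\tau_j$ increases at a definite rate. Apply (∗) to $\max(0,\log(0.9/\tau_j))$. It shows that $\tau_j<0.9$ for a total time $O(4^k)$ before $t_{k+1}$.

When both timers are at least $0.9$ and $|\ell|\ge1$, the hold mode decreases $|\ell|$ at a definite rate. By (∗) again, $|\ell|>1$ for a total time $O(4^k)$ before $t_{k+1}$.

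The conditions $\tau_1,\tau_2\ge0.9$ and $|\ell|\le1$ persist while $s=0$, and the stage has length at least $c\,10^k$. They therefore hold at the start of every sufficiently late stage.

*The timers.* Fix a late stage and write $L=L_k$. By (3) and Lemma 2(iv),
$$
\log\tau_j(t_k^*)=-(\kappa\gamma_j+O(\delta))L+O(1).
$$
Let $t'$ and $t''$ be the first times after $t_k^*$ at which $\tau_1$ and $\tau_2$, respectively, reach $1/8$. Then
$$
t'-t_k^*=(1+O(\delta))L+O(1),\qquad t''-t'=(\gamma+O(\delta))L+O(1).
$$
For large $k$ this gives
$$
\gamma L/2\le t''-t'\le2\gamma L,\qquad t''=t_k+O(4^k)<t_{k+1}. \tag{22}
$$
The register is in the pure reset mode on $[t_k+C,t']$, and $H=0$ on $[t_k+C,t'']$.

Let $\xi=(z_{-1},z_1,\tau_2,y)$ be the coordinates normal to $V'$. By Lemma 2(v) and (5), the quantities $\rho_{-1}$, $\rho_1$ and $|y|$ are at most $Ce^{-L}$ on $[t_k^*,t'']$. This already proves $\liminf|y|=0$.

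On $[t_k^*+C,t'']$, the function $\log\tau_2$ grows at rate at least $0.9\kappa\ge2\Lambda$. On that interval, therefore,
$$
|\xi(t)|\le Ce^{-L}+e^{-2\Lambda(t''-t)}. \tag{23}
$$
There the model equations for the coordinates of $V'$ do not involve $\xi$. Its effect on those coordinates is $O(\delta|\xi|)$.

*Resetting.* Put $\omega=(\rho_0,v_0,\zeta,|q|,\ell)$. In the reset mode the model has the form $\dot\omega=f(\omega)$. Its linearisation at the reset point is diagonal, with entries at most $-1$. Hence it contracts distances at rate at least $3/4$ in a fixed small ball.

The trajectory lies in this ball on $[t_k^*+C,t']$, since $\ell$ was bounded when resetting began. The separatrix lies in it as long as $\tau_1\le1/8$.

Use $\kappa^{-1}\log\tau_1$ as time for both solutions. The field becomes $f(\omega)/(1-\tau_1^2)$, plus a term that is $O(\delta)$ in $C^1$. It contracts at rate at least $1/2$, over a new time interval of length at least $2L/3$. Together with (23), this gives
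$$
|x(t')-\bar x_\nu(0)|\le C\big(e^{-L/3}+e^{-2\Lambda(t''-t')}\big). \tag{24}
$$

*Reading.* Now compare $x(t)$ with $\bar x_\nu(t-t')$. Within bounded time both have $\tau_1\ge0.9$, and up to then their distance grows by at most a bounded factor.

From then until $t''$, the model splits into the cell $(\rho_0,v_0)$, the timer $\tau_1$ and the register in the read mode. The first two parts contract, and the third has Lipschitz constant $\Lambda-1$. So the Euclidean distance $\Delta$ in the coordinates $(\rho_0,v_0,\tau_1,\zeta,q)$ satisfies
$$
\dot\Delta\le\Lambda\Delta+C\delta|\xi|.
$$
By (22), $\Lambda(t''-t')\le L/5$. Using (23) and (24), we obtain
$$
\Delta(t'')\le Ce^{L/5-L/3}+Ce^{-\Lambda(t''-t')}+C\delta=o(1)+O(\delta)\qquad(k\to\infty).
$$
Since $\nu\in J^\pm$ and $t''-t'\to\infty$, the separatrix has $\pm\beta\ge1-O(\delta)-o(1)$ at time $t''-t'$. Thus $\pm\beta(x(t''))\ge0.9$ for large $k$.

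*Holding.* The timer $\tau_2$ rises from $1/8$ to $1/2$ within time $2/\kappa$. By the choice of $\kappa$, we still have $\pm\beta\ge3/4$ at that moment. Also $|\ell|=O(L)$, because $\dot\ell$ is bounded.

For the rest of the stage the register is in the pure hold mode, and
$$
\dot\ell=\tanh\ell\,(1-4\tanh^2\ell)+O(\delta).
$$
Within a further time $O(L)$, therefore, $\tanh\ell$ is close to $\pm1/2$, $\zeta$ is close to $0$, and both timers are close to $1$. The coordinates $(z_0,\tau,\zeta,q)$ enter $W^\pm$. For small $\delta$ they cannot leave it before $t_{k+1}$. QED

### 6.2 Proof of Theorem 1

Part (a) is Lemma 1. By Lemma 3 and symmetry, it suffices to prove (b)–(d) for typical trajectories.

Call the times in the intervals of Lemma 4 *good*. The other times before $t_{k+1}$ have total length $O(4^k)$, whereas $t_k\ge c\,10^k$. So good times have density one.

At good times the model equations for $(z_0,\tau,\zeta,q)$ contract, and they do not involve the other coordinates. The distance $\Delta$ of these coordinates from those of $E_\nu^\pm$ therefore satisfies
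$$
\dot\Delta\le-c\Delta+C\delta(\rho_{-1}+\rho_1+|y|).
$$
Integrating and using Lemma 2(v), we get
$$
\int_{t_k}^{t_{k+1}}\operatorname{dist}\big(x(t),\Gamma E_\nu^\pm\big)\,dt\le O(4^k)+C\int_{t_k}^{t_{k+1}}|y|\,dt. \tag{25}
$$
If $y=0$, the time average of this distance tends to zero. Since $G_y$ is $\Gamma$-invariant, this proves (b).

Suppose $\nu\in J^-$ and $y\ne0$. By (5), $G_y\le-0.9$ at good times, and $G_y$ is bounded at all times. So $y$ decays exponentially and $\int_0^\infty|y|\,dt<\infty$. By (25), the time average of $G_y$ converges to $\lambda^-(\nu)$. This proves (c).

Suppose $\nu\in J^+$ and $y\neq0$. At good times with $|y|\le1/2$ we have $G_y\ge1/2$. Applying (∗) to $\max(0,-\log|2y|)$ shows that the times with $|y|<1/2$ have density zero. Together with Lemma 4, this proves (d).

Finally, $J^\pm\subset I^\pm$ and both sets are dense. Hence (1) gives $I^0=[0,1]$. QED

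## 7 Discussion

The blowout set found in [4] has positive measure but no interior. Theorem 1 shows that the largest possible blowout set also occurs, and does so for an open set of symmetric families. Discarding a null set of parameters does not reduce it: every function equal to $\lambda_T$ almost everywhere is discontinuous at every point.

The effect does not need the transverse dynamics to be close to marginal. Adding a normal parameter $\mu$ through a term $\mu y$ in $\dot y$ shifts $\lambda_T$ by $\mu$. In the $(\nu,\mu)$ plane, the boundary between linear stability and instability then contains the whole rectangle $[0,1]\times[-1/2,1/2]$.

Nor does the effect need periodic windows. By Lemma 2, at every parameter value, the limit set of a trajectory from $U$ with all $z_i^\pm\neq0$ meets each of the three invariant subspaces $\{z_i=0\}$. It is not contained in their intersection, so it cannot be an equilibrium or a periodic orbit. The mechanism thus differs from the fragile chaos considered in [4], and we make no claim about the conjecture there on typical fragile attractors.

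The theorem has two restrictions. First, openness holds among $\Gamma$-equivariant vector fields. We do not claim it under symmetry-breaking perturbations, or under perturbations of the time-one maps in Corollary 1. The proof uses the fact that a branch of a one-dimensional unstable manifold of a flow is a single trajectory, and this fails for maps. Second, time averages are shown to converge for $\Gamma$-invariant observables, which include the one defining $\lambda_T$.

The dimension and the group were chosen to keep the estimates simple. We do not know the smallest dimension in which the phenomenon persists, or whether it can persist when $N$ is the only invariant subspace imposed.
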